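\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{H\arabic{condition}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The exact threshold for averaging in the stochastic Burgers equation]
{The exact threshold in the averaging principle for the stochastic Burgers equation with degenerate fast noise}
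\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one dimensional stochastic Burgers equation coupled to a fast equation with a confining Lipschitz drift and additive noise of arbitrary covariance $Q_2$. Averaging for this system is known when the Lipschitz constant $L_g$ of the fast reaction term is below the first Dirichlet eigenvalue. We show that it holds for all coefficients with constant $L_g$ if and only if $L_g<\inf\{\|\Delta v\|: Q_2v=0,\ \|v\|=1\}$. For cooperative reaction terms, which include all pointwise ones, we characterize the covariances for which no bound on $L_g$ is needed. One Brownian motion with a nonnegative profile is enough. In both cases the strong order is the optimal $1/2$, for all initial data in $L^2$ and without any differentiability of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

In a system with two well separated time scales, the fast variables often reach a statistical equilibrium before the slow ones have moved. The averaging principle then gives a closed equation for the slow variables. It goes back to Bogoliubov and Mitropolsky \cite{BM} for ordinary differential equations and to Khasminskii \cite{K} for diffusions. Cerrai and Freidlin \cite{CF} extended it to stochastic reaction-diffusion systems, and rates for such systems were obtained in \cite{B1,B2,RXY}, among others.

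This paper concerns the following system on $[0,1]$, with Dirichlet boundary conditions:
\begin{equation}\label{system}
\left\{\begin{aligned}
dX^\eps_t&=\Big[\Delta X^\eps_t+\frac12\partial_\xi (X^\eps_t)^2+f(X^\eps_t,Y^\eps_t)\Big]dt+dW^{Q_1}_t, &X^\eps_0&=x,\\
dY^\eps_t&=\frac1\eps\big[\Delta Y^\eps_t+g(X^\eps_t,Y^\eps_t)\big]dt+\frac1{\sqrt\eps}\,dW^{Q_2}_t, &Y^\eps_0&=y.
\end{aligned}\right.
\end{equation}
Dong, Sun, Xiao and Zhai \cite[Theorem 2.1]{DSXZ} compared $X^\eps$ with the solution $\bar X$ of the averaged equation and proved that
\[
\EE\sup_{t\le T}\|X^\eps_t-\bar X_t\|^{2p}\le C(-\log\eps)^{-1/(4p)},
\]
where $\|\cdot\|$ is the norm of $L^2(0,1)$. They assume that $f$ and $g$ are Lipschitz, that $x\in H^\alpha$ with $\alpha>1$, that $Q_1$ has some regularity beyond finite trace, and that the Lipschitz constant of $g$ satisfies
\begin{equation}\label{strict}
L_g<\lambda_1=\pi^2 .
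\end{equation}
Gao and Sun \cite{GS} improved the bound to $C\eps^p$ and also obtained weak order $1$. They keep \eqref{strict} and require, among other things, three derivatives of the coefficients, a smallness condition on $f$ and $\Tr(-\Delta Q_1)<\infty$.

Under \eqref{strict} the fast equation contracts for every realization of the noise, so it cannot have two stable states. Nondegenerate noise can take the place of this contraction. See the weak error estimate of Br\'ehier \cite{B1}, the order $1/2$ of R\"ockner, Xie and Yang \cite{RXY} for semilinear systems with coefficients twice differentiable in the slow variable, and \cite{SWX} in finite dimensions. We ask how far \eqref{strict} can be relaxed for a given covariance $Q_2$, which may be very degenerate and need not commute with $\Delta$. For fast drifts that point inward at large distances, the answer is as follows.
\begin{itemize}
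\item Averaging holds for all $f$ and all $g$ with constant $L_g$ if and only if
\[
L_g<\Lambda(Q_2):=\inf\{\|\Delta v\|:\ v\in H^2\cap H^1_0,\ Q_2v=0,\ \|v\|=1\}.
\]
For $Q_2=0$ this is \eqref{strict}.
\item Averaging holds for all $f$ and all cooperative $g$, whatever the size of $L_g$, if and only if $\ker Q_2$ contains no nonzero $v\in H^2\cap H^1_0$ with $\Delta v\le\omega v$ for some $\omega\ge0$. Every pointwise Lipschitz $g$ is cooperative. For the noise $\phi(\xi)\,d\beta_t$, with $\phi\neq0$ and one Brownian motion $\beta$, the condition says that $\phi$ does not change sign.
\item In both cases $\EE\sup_{t\le T}\|X^\eps_t-\bar X_t\|^{2p}\le C\eps^p$ for all $x,y\in L^2$ and all trace class $Q_1$. This order cannot be improved.
\end{itemize}

The main step is a mixing estimate for the frozen fast equation that is proportional to the distance between the initial data. We obtain it by shifting the noise, as in the asymptotic coupling method \cite{H}, and then applying an argument of Harris type modelled on \cite{HM,HMS}. In the first case the shift is the feedback that Lidstr\"om and Rantzer \cite{LR} showed to be optimal in $H_\infty$ control of finite dimensional symmetric systems. We estimate it in $H^{-1}$ in order to reach $\Lambda(Q_2)$. In the second case we do not try to bring two solutions together. We show that a deterministic shift, of size proportional to their initial distance, puts one above the other. The closest earlier result here is due to Butkovsky and Scheutzow \cite{BS}, who used such an exchange of order to prove exponential ergodicity of reaction-diffusion equations driven by one Brownian motion. Their general bound is not proportional to the initial distance, and we need this feature to make the averaged drift Lipschitz.

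Since the coefficients are only Lipschitz, we use a martingale decomposition in the spirit of Gordin \cite{G}, conditionally on the slow noise, in place of the Poisson equation. The Burgers term is handled by exponential moments, as in \cite{GS}.

Section \ref{sec:main} contains the assumptions and the statements. Section \ref{sec:proof} proves the convergence, and Section \ref{sec:sharp} proves that the conditions and the order are sharp. Elementary inequalities are collected in the Appendix. The letters $C$ and $c$ denote positive constants that may vary between occurrences and never depend on $\eps$.

\section{Notations and main results}\label{sec:main}

Let $H=L^2(0,1)$, with inner product $\la\cdot,\cdot\ra$. Inequalities between elements of $H$ are meant almost everywhere. Let $A=\Delta$ with $D(A)=H^2\cap H^1_0$, so that $Ae_k=-\lambda_ke_k$ for $e_k(\xi)=\sqrt2\sin(k\pi\xi)$ and $\lambda_k=k^2\pi^2$. Put
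\[
|v|_s^2=\sum_k\lambda_k^s\la v,e_k\ra^2,\qquad B(v)=\tfrac12\partial_\xi(v^2).
\]
For a real or $H$-valued random variable, $\|\cdot\|_p$ is its $L^p(\Omega)$ norm.

The noises are $W^{Q_i}=Q_i^{1/2}W^i$, where $W^1,W^2$ are independent cylindrical Wiener processes and $Q_1,Q_2$ are bounded nonnegative self-adjoint operators on $H$. We assume throughout that $\Tr Q_1<\infty$. The coefficients are maps $f,g:H\times H\to H$.

\begin{condition}\label{H1}
There are $L,L_g\ge0$ such that, for all $x,x',y,y'\in H$,
\begin{align*}
\|f(x,y)-f(x',y')\|&\le L\|x-x'\|+L\|y-y'\|,\\
\|g(x,y)-g(x',y')\|&\le L\|x-x'\|+L_g\|y-y'\|.
\end{align*}
\end{condition}

Under \ref{H1}, the usual fixed point and energy arguments (see \cite{DZ,DSXZ}) give a unique mild solution of \eqref{system}, with $X^\eps\in C([0,T];H)\cap L^2(0,T;H^1_0)$ and $Y^\eps\in C([0,T];H)$. The fast noise enters these arguments only through its stochastic convolution, which is continuous in $H$ for every bounded $Q_2$.

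Some confinement is needed for an invariant measure to exist, as $g(x,y)=2\lambda_1y$ shows. We ask that the fast drift point inward outside a ball whose centre may depend on $x$.

\begin{condition}\label{H2}
There are $\eta>0$, $K\ge0$ and, for each $x\in H$, a point $m_x\in H$ such that
\begin{equation}\label{confine}
\la Ay+g(x,y),y-m_x\ra\le-\eta\|y-m_x\|^2+K,\qquad y\in D(A).
\end{equation}
\end{condition}

Call $g$ \emph{cooperative} if there is $\kappa\ge0$ such that $y\mapsto g(x,y)+\kappa y$ preserves the order of $H$ for every $x$. If $g$ acts pointwise through a Lipschitz function of $(x(\xi),y(\xi))$, then it is cooperative. With $\inf\emptyset=\infty$, set
\begin{align*}
\Lambda(Q_2)&=\inf\{\|Av\|:\ v\in D(A)\cap\ker Q_2,\ \|v\|=1\}\in[\lambda_1,\infty],\\
\cP&=\{v\in D(A)\setminus\{0\}:\ Av\le\omega v\text{ for some }\omega\ge0\}.
\end{align*}
Every $v\in\cP$ is strictly positive on $(0,1)$, because the Green function of $\omega-A$ is.

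\begin{condition}\label{H3}
At least one of the following holds:
\begin{enumerate}
\item[(a)] $L_g<\Lambda(Q_2)$;
\item[(b)] $g$ is cooperative and $\cP\cap\ker Q_2=\emptyset$.
\end{enumerate}
\end{condition}

Let $Y^{x,y}$ be the solution and $P^x_t$ the transition semigroup of the frozen equation
\begin{equation}\label{frozen}
dY_t=[AY_t+g(x,Y_t)]dt+dW^{Q_2}_t,\qquad Y_0=y.
\end{equation}
If $\mu^x$ is its invariant measure, the averaged equation is
\begin{equation}\label{averaged}
d\bar X_t=[A\bar X_t+B(\bar X_t)+\bar f(\bar X_t)]dt+dW^{Q_1}_t,\quad \bar X_0=x,\qquad
\bar f(x)=\int_Hf(x,y)\,\mu^x(dy).
\end{equation}

\begin{theorem}[Strong convergence]\label{thm:main}
Assume \ref{H1}--\ref{H3}. Then \eqref{frozen} has a unique invariant probability measure for each $x$, and $\bar f$ is Lipschitz. For all $x,y\in H$ and $p,T>0$ there is $C>0$ such that
\begin{equation}\label{rate}
\EE\sup_{0\le t\le T}\|X^\eps_t-\bar X_t\|^{2p}\le C\eps^p,\qquad \eps\in(0,1).
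\end{equation}
If \eqref{confine} is assumed only at $x=0$, then \eqref{averaged} is still well defined and well posed, the left side of \eqref{rate} tends to $0$, and $\eps^{-1/2}\sup_{t\le T}\|X^\eps_t-\bar X_t\|$ is bounded in probability.
\end{theorem}

We say that \emph{averaging fails} if there are two initial values of the fast equation such that, for every $x\in H$ and $T>0$, the distance in $C([0,T];H)$ between the two slow components does not tend to $0$ in probability. Then $X^\eps$ cannot converge to any process that is independent of the choice of $y$.

\begin{theorem}[Sharpness of the conditions]\label{thm:sharp}
Let $f(x,y)=y$. In each of the following cases there is a map $g=g(y)$, satisfying \ref{H1} and \ref{H2}, for which averaging fails.
\begin{enumerate}
\item[(i)] $\Lambda(Q_2)<\infty$. Here one can take $L_g=\Lambda(Q_2)$.
\item[(ii)] $\cP\cap\ker Q_2\ne\emptyset$. Here one can take $g$ cooperative.
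\item[(iii)] $\Tr Q_2<\infty$ and the range of $Q_2$ lies in the closed span of $e_N,e_{2N},e_{3N},\dots$ for some $N\ge2$. Here one can take $g$ pointwise and bounded.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} and parts (i) and (ii) give the two equivalences in the Introduction.

\begin{theorem}[Sharpness of the order]\label{thm:order}
Let $g$ and $Q_2\ne0$ satisfy \ref{H1}--\ref{H3}. There is a Lipschitz $f$ such that, for all $x,y\in H$ and $p,T>0$,
\[
\liminf_{\eps\to0}\ \eps^{-p}\,\EE\sup_{0\le t\le T}\|X^\eps_t-\bar X_t\|^{2p}>0.
\]
\end{theorem}

\begin{remark}
Condition \ref{H2} holds if $g=g_0+g_1$, where $g_1$ is bounded and $g_0$ has Lipschitz constant less than $\lambda_1$ in $y$. Indeed, take for $m_x$ the fixed point of the contraction $(-A)^{-1}g_0(x,\cdot)$. Since $\Lambda(Q_2)\ge\lambda_1$, Theorem \ref{thm:main} contains the strong convergence theorems of \cite{DSXZ} and \cite{GS}. It also covers the bistable term $g(x,y)=x+\alpha\tanh y$, with $\alpha$ arbitrarily large, when the noise is one Brownian motion with a nonnegative profile supported in an arbitrarily short interval.
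\end{remark}

\begin{remark}
If $Q_2e_k=q_ke_k$, as in \cite{DSXZ}, then \ref{H3}(a) says that $q_k>0$ whenever $\lambda_k\le L_g$, and $\cP\cap\ker Q_2=\emptyset$ says that $q_1>0$. Next let $Q_2=\phi\otimes\phi$ with $\phi\ne0$. If $\phi$ has one sign, no element of $\cP$ is orthogonal to it. If $\phi$ changes sign, there is $0\le b\in C_c^\infty(0,1)$ with $\la e_1+b,\phi\ra=0$, and $e_1+b\in\cP$.
\end{remark}

\begin{remark}
Two questions are left open. First, we do not classify all admissible covariances for the smaller class of pointwise $g$. Theorems \ref{thm:main} and \ref{thm:sharp}(iii) do show that noise on a single mode $e_k$ suffices for this whole class exactly when $k=1$. Second, we do not decide whether \eqref{rate} holds when \eqref{confine} is assumed only at $x=0$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with a priori estimates. We then construct an auxiliary process by shifting the noise in the frozen equation, and use it to obtain mixing and the Lipschitz continuity of $\bar f$. Finally we estimate the fluctuation of $f(X^\eps,Y^\eps)$ around $\bar f(X^\eps)$ and conclude by an energy estimate.

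Let $\cG_t$ be generated by the null sets, the \emph{whole} path of $W^1$, and $W^2$ up to time $t$. Then $W^2$ is a cylindrical Wiener process for $(\cG_t)$. For a continuous $(\cG_t)$-adapted process $u$ in $H$ and $\eps\in(0,1]$, consider
\begin{equation}\label{driven}
dY_t=\eps^{-1}[AY_t+g(u_t,Y_t)]dt+\eps^{-1/2}dW^{Q_2}_t,\qquad Y_0=y.
\end{equation}
This includes both the fast and the frozen equation. The Gaussian process
\[
Z_t=\eps^{-1/2}\int_0^te^{(t-s)A/\eps}dW^{Q_2}_s
\]
satisfies $\EE\|Z_t\|^2\le\|Q_2\|\sum_k(2\lambda_k)^{-1}$, so all its moments are bounded uniformly in $t$ and $\eps$.

\subsection{Some a priori estimates}

In this subsection we assume only \ref{H1} and that \eqref{confine} holds at $x=0$.

\begin{lemma}\label{lem:lyap}
If \eqref{confine} holds at a point $x$, then the solution of \eqref{driven} satisfies
\begin{align*}
\|Y_t-m_x\|^2\le{}&2e^{-\eta t/\eps}\|y-m_x\|^2+2\|Z_t\|^2\\
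&+\frac C\eps\int_0^te^{-\eta(t-s)/\eps}\big(1+\|u_s-x\|^2+\|Z_s\|^2\big)ds,
\end{align*}
where $C$ depends only on $\eta,K,L,L_g$.
\end{lemma}

\begin{proof}
The process $U=Y-Z$ solves $\eps\dot U=AU+g(u,U+Z)$, and $U_t\in D(A)$ for almost every $t$. Hence
\[
\frac\eps2\frac d{dt}\|U-m_x\|^2\le-\eta\|U-m_x\|^2+K+\big(L\|u-x\|+L_g\|Z\|\big)\|U-m_x\|.
\]
Apply Young's and Gronwall's inequalities.
\end{proof}

Put $V_x(y)=1+\|y-m_x\|$. By the lemma there is $K_0\ge1$ such that, for every $x$ at which \eqref{confine} holds,
\begin{equation}\label{lyap}
\|V_x(Y^{x',y}_t)\|_2\le2e^{-\eta t/2}V_x(y)+K_0(1+\|x-x'\|),\qquad x',y\in H,\ t\ge0.
\end{equation}

\begin{lemma}\label{lem:moments}
For $x,y\in H$, $T>0$ and $p\ge2$,
\[
\Big\|\sup_{t\le T}\|X^\eps_t\|\Big\|_p+\Big\|\int_0^T|X^\eps_t|_1^2dt\Big\|_p+\sup_{t\le T}\|Y^\eps_t\|_p\le C.
\]
\end{lemma}

\begin{proof}
Integrating Lemma \ref{lem:lyap} at the point $0$ gives, for $t\le T$,
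\[
\int_0^t\|Y^\eps_s\|^2ds\le C\Xi+C\int_0^t\|X^\eps_s\|^2ds,\qquad \Xi=1+\int_0^T\|Z_s\|^2ds.
\]
Since $\la B(v),v\ra=0$, It\^o's formula yields
\[
\|X^\eps_t\|^2+2\int_0^t|X^\eps_s|_1^2ds\le C\Xi+C\int_0^t\|X^\eps_s\|^2ds+2\int_0^t\la X^\eps_s,dW^{Q_1}_s\ra.
\]
The moments of $\Xi$ are bounded uniformly in $\eps$. After localization, the Burkholder--Davis--Gundy and Gronwall inequalities give the first two bounds. The third then follows from Lemma \ref{lem:lyap}.
\end{proof}

Write $W_A(t)=\int_0^te^{(t-s)A}dW^{Q_1}_s$ and $\tilde X_t=X^\eps_t-W_A(t)$. We need a H\"older exponent larger than $1/2$ for $\tilde X$.

\begin{lemma}\label{lem:holder}
For $x,y\in H$, $p\ge2$ and $0<s\le t\le T$,
\[
\|W_A(t)-W_A(s)\|_p\le C(t-s)^{1/2},\qquad \|\tilde X_t-\tilde X_s\|_p\le C\Big(\frac{t-s}s\Big)^{3/4}.
\]
\end{lemma}

\begin{proof}
We have $\EE|W_A(s)|_1^2\le\frac12\Tr Q_1$ and
\[
W_A(t)-W_A(s)=(e^{(t-s)A}-I)W_A(s)+\int_s^te^{(t-r)A}dW^{Q_1}_r.
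\]
The first bound follows from \eqref{semigroup}, since these variables are Gaussian.

Put $F_r=B(X^\eps_r)+f(X^\eps_r,Y^\eps_r)$, so that $\tilde X_t=e^{tA}x+\int_0^te^{(t-r)A}F_rdr$. We use Lemma \ref{lem:moments}, \eqref{semigroup} and the three inequalities in \eqref{bilinear} in turn. Each line below holds for every $p$, and is used with $2p$ in the next:
\begin{align*}
\big\||X^\eps_t|_{1/4}\big\|_p&\le Ct^{-1/8}+C\int_0^t(t-r)^{-15/16}dr\le Ct^{-1/8},\\
\big\||X^\eps_t|_{3/4}\big\|_p&\le Ct^{-3/8}+C\int_0^t(t-r)^{-7/8}r^{-1/4}dr\le Ct^{-3/8},\\
\big\||\tilde X_t|_{3/2}\big\|_p&\le Ct^{-3/4}+C\int_0^t(t-r)^{-7/8}r^{-3/4}dr\le Ct^{-3/4}.
\end{align*}
In the last line we used $\||F_r|_{-1/4}\|_p\le Cr^{-3/4}$. The two terms in
\[
\tilde X_t-\tilde X_s=(e^{(t-s)A}-I)\tilde X_s+\int_s^te^{(t-r)A}F_rdr
\]
therefore have $L^p(\Omega)$ norms at most $C(t-s)^{3/4}s^{-3/4}$ and $C(t-s)^{7/8}s^{-3/4}$.
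\end{proof}

\subsection{The auxiliary process}

We now assume \ref{H1}--\ref{H3}, until the last step of Subsection \ref{sub:end}. Fix $x$ and omit it from the notation. For a forcing $a\in L^2_{\rm loc}([0,\infty);H)$, possibly random, let $Y^{y,a}$ be the pathwise solution of
\begin{equation}\label{forced}
dY_t=[AY_t+g(Y_t)+a_t]dt+dW^{Q_2}_t,\qquad Y_0=y,
\end{equation}
and write $Y^y=Y^{y,0}$.

\begin{lemma}\label{lem:aux}
There are $C_0,\gamma,t_0>0$, independent of $x$, with the following property. Let $y,y'\in H$ and $r=\|y-y'\|$. There is an adapted process $\psi$ with $\int_0^\infty\|\psi_t\|^2dt\le C_0r^2$ almost surely, such that $\hat Y=Y^{y',Q_2^{1/2}\psi}$ satisfies, for $t\ge t_0$,
\[
\|Y^y_t-\hat Y_t\|\le C_0e^{-\gamma t}r\quad\text{under \ref{H3}(a)},\qquad
Y^y_t\le\hat Y_t\quad\text{under \ref{H3}(b)}.
\]
\end{lemma}

\begin{proof}
\emph{Case (a).} Choose $\theta\in(0,1)$ with $L_g^2<\theta\Lambda(Q_2)^2$. We claim that, for some $\nu>0$,
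\begin{equation}\label{coercive}
L_g^2\|z\|^2\le\theta\|Az\|^2+2\nu\la Q_2z,z\ra,\qquad z\in D(A).
\end{equation}
Otherwise there are unit vectors $z_n$ with $\theta\|Az_n\|^2+2n\la Q_2z_n,z_n\ra<L_g^2$. A subsequence converges weakly in $D(A)$ and strongly in $H$. Its limit is a unit vector $v\in\ker Q_2$ with $\theta\|Av\|^2\le L_g^2$, which contradicts the choice of $\theta$.

Define $\hat Y$ and $\psi$ by the Lipschitz feedback
\[
w=Y^y-\hat Y,\qquad z=(-A)^{-1}w,\qquad \psi=\nu Q_2^{1/2}z.
\]
Then $\dot w=Aw+g(Y^y)-g(\hat Y)-\nu Q_2z$. Since $\|Az\|=\|w\|$, \eqref{coercive} gives
\begin{align*}
\frac d{dt}|w|_{-1}^2&\le-2\|w\|^2+2L_g\|w\|\|z\|-2\nu\la Q_2z,z\ra\\
&\le-\|w\|^2+L_g^2\|z\|^2-2\nu\la Q_2z,z\ra\le-(1-\theta)\|w\|^2.
\end{align*}
Also $\frac d{dt}\|w\|^2\le C\|w\|^2$. For small $\delta>0$ the quantity $|w|_{-1}^2+\delta\|w\|^2$, which is comparable to $\|w\|^2$, thus decays exponentially. This proves the bounds on both $w$ and $\psi$.

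\emph{Case (b).} We use Lemma \ref{lem:path} and its constant $C_1$. Put $\delta_0=e^{-\lambda_1-\kappa}/C_1$. First, for $\alpha\ge0$,
\begin{equation}\label{onestep}
y_2-y_1\ge\alpha e_1-d,\quad\|d\|\le\delta_0\alpha
\qquad\Longrightarrow\qquad Y^{y_2}_t\ge Y^{y_1}_t\quad\text{for all }t\ge1.
\end{equation}
Indeed,
\[
Y^{y_2}_1\ge Y_1^{y_1+\alpha e_1-d}\ge Y_1^{y_1+\alpha e_1}-C_1\|d\|e_1
\ge Y_1^{y_1}+\big(\alpha e^{-\lambda_1-\kappa}-C_1\|d\|\big)e_1,
\]
and the order is preserved afterwards. This argument is pathwise and applies from any starting time. It remains to reach the hypothesis of \eqref{onestep} by a shift of size $Cr$.

Let $\sigma=L_g+1$ and $\omega=\sigma+\kappa$. The convex cone
\[
\{(\omega-A)^{-1}Q_2^{1/2}h-q:\ h,q\in H,\ q\ge0\}
\]
is dense in $H$. If it were not, some $n\ne0$ would have nonpositive inner product with all its elements. Then $n\ge0$ and $Q_2^{1/2}(\omega-A)^{-1}n=0$, so $(\omega-A)^{-1}n$ would belong to $\cP\cap\ker Q_2$. We can therefore fix $h,d\in H$, and then $T_0>0$, such that
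\[
z:=(\omega-A)^{-1}Q_2^{1/2}h\ge e_1-d,\qquad \omega\|d\|\le\frac{\delta_0}2,\qquad e^{-T_0}(1+\|z\|)\le\frac{\delta_0}2.
\]
These choices do not depend on $x,y,y'$. Set $\psi_t=re^{\sigma t}h\,1_{[0,T_0]}(t)$ and $a=Q_2^{1/2}\psi$. The bound on $\psi$ is clear.

Write $G=g+\kappa I$, $Y=Y^y$ and $\check Y_t=Y_t+re^{\sigma t}z$. Since $(\sigma+\kappa-A)z=Q_2^{1/2}h$, the process $\check Y$ solves \eqref{forced} on $[0,T_0]$ with forcing $a+G(Y)-G(\check Y)$. As $z\ge-d$ and $G$ preserves order,
\[
G(Y_t)-G(\check Y_t)\le b_t:=G(Y_t)-G(Y_t-re^{\sigma t}d),\qquad \|b_t\|\le(L_g+\kappa)re^{\sigma t}\|d\|.
\]
With $\alpha=re^{\sigma T_0}$, comparison gives
\[
Y_{T_0}+\alpha(e_1-d)\le\check Y_{T_0}\le Y_{T_0}^{y+rz,\,a+b}=:\hat Y_{T_0}+d'.
\]
By \eqref{stability} and $\sigma=L_g+1$,
\[
\|d'\|\le\alpha e^{-T_0}(1+\|z\|)+\alpha(L_g+\kappa)\|d\|.
\]
Hence $\hat Y_{T_0}-Y_{T_0}\ge\alpha e_1-(\alpha d+d')$ and $\|\alpha d+d'\|\le\delta_0\alpha$. Applying \eqref{onestep} from time $T_0$ proves the claim with $t_0=T_0+1$.
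\end{proof}

\subsection{The averaged equation}

\begin{proposition}\label{prop:mix}
There are $C,c>0$ such that, for all $x,y,y'\in H$, $t\ge0$ and Lipschitz $\varphi:H\to\RR$,
\begin{equation}\label{mix}
|P^x_t\varphi(y)-P^x_t\varphi(y')|\le Ce^{-ct}|\varphi|_{\Lip}\,(1\wedge\|y-y'\|)\big(V_x(y)+V_x(y')\big).
\end{equation}
\end{proposition}

\begin{proof}
We omit $x$, on which no constant will depend. Write $r=\|y-y'\|$ and $\Sigma=V(y)+V(y')$, and note that $r\le\Sigma$. Let $\mathcal C$ be the set of all Lipschitz functions in case (a), and the set of increasing Lipschitz functions in case (b). By Lemma \ref{lem:path}, $P_t\mathcal C\subset\mathcal C$ and $|P_t\varphi|_{\Lip}\le e^{L_gt}|\varphi|_{\Lip}$. By \eqref{lyap} we may enlarge $t_0$ so that
\begin{equation}\label{half}
\|V(Y^y_t)\|_2\le\tfrac12V(y)+K_0,\qquad t\ge t_0.
\end{equation}

\emph{Step 1: two seminorms.} Put $D=\exp(64C_0K_0^2)$, $\beta=\big(5K_0\sqrt D(1+D)\big)^{-1}$ and
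\[
[\varphi]_0=\sup_{y\ne y'}\frac{\varphi(y)-\varphi(y')}{2+\beta\Sigma},\qquad
[\varphi]_1=\sup_{y\ne y'}\frac{\varphi(y)-\varphi(y')}{r\Sigma}.
\]
Let $\varphi\in\mathcal C$ and $t\ge t_0$. After subtracting the constant $\inf\{\varphi+[\varphi]_0(1+\beta V)\}$, we have $|\varphi|\le[\varphi]_0(1+\beta V)$. By \eqref{half},
\begin{equation}\label{far}
P_t\varphi(y)-P_t\varphi(y')\le[\varphi]_0\big(2+\tfrac12\beta\Sigma+2\beta K_0\big).
\end{equation}

Take $\psi$ and $\hat Y$ from Lemma \ref{lem:aux}, and let
\[
\mathcal E=\exp\Big(-\int_0^t\la\psi_s,dW^2_s\ra-\frac12\int_0^t\|\psi_s\|^2ds\Big).
\]
By Girsanov's theorem, the law of $\hat Y_t$ under $\mathbb Q=\mathcal E\,\PP$ is the law of $Y^{y'}_t$ under $\PP$. Moreover $\EE_{\mathbb Q}\mathcal E^{-2}=\EE\mathcal E^{-1}\le e^{C_0r^2}$. Let $\rho$ be the density of the $\PP$-law of $\hat Y_t$ with respect to that of $Y_t^{y'}$, evaluated at $Y^{y'}_t$. Then $\EE\rho=1$, and $\EE\rho^2\le e^{C_0r^2}$ by Jensen's inequality. We have
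\[
P_t\varphi(y)-P_t\varphi(y')=\EE[\varphi(Y^y_t)-\varphi(\hat Y_t)]+\EE[(\rho-1)\varphi(Y^{y'}_t)].
\]
In case (b) the first term on the right is nonpositive. In case (a) it is at most $[\varphi]_1C_0e^{-\gamma t}r\,\EE[2V(Y^y_t)+C_0r]$. In both cases,
\begin{equation}\label{near}
P_t\varphi(y)-P_t\varphi(y')\le Ce^{-\gamma t}[\varphi]_1r\Sigma
+[\varphi]_0\Big(\EE|\rho-1|+\beta\|\rho-1\|_2\big(\tfrac12\Sigma+K_0\big)\Big).
\end{equation}

\emph{Step 2: contraction on $\mathcal C$.} We claim that there are $\vartheta\in(0,1)$ and $C_2>0$ such that, for all $t\ge t_0$ and $\varphi\in\mathcal C$,
\begin{equation}\label{matrix}
[P_t\varphi]_0\le\vartheta[\varphi]_0+C_2e^{-\gamma t}[\varphi]_1,\qquad
[P_t\varphi]_1\le C_2[\varphi]_0+C_2e^{-\gamma t}[\varphi]_1.
\end{equation}
For the second inequality, use \eqref{far} if $r\ge1$. If $r<1$, use \eqref{near} and $\|\rho-1\|_2\le Cr$.

For the first, suppose that $\Sigma\ge8K_0$. The bracket in \eqref{far} is then at most
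\[
2+\tfrac34\beta\Sigma\le\frac{2+6\beta K_0}{2+8\beta K_0}\,(2+\beta\Sigma).
\]
If instead $\Sigma<8K_0$, then $r<8K_0$ and $\EE\rho^2\le D$. From $\rho=(\rho\wedge1)(\rho\vee1)$ and the Cauchy--Schwarz inequality we get $1\le(1+D)\,\EE(\rho\wedge1)$. Hence
\[
\EE|\rho-1|=2-2\EE(\rho\wedge1)\le2-\frac2{1+D}.
\]
By the choice of $\beta$, the last bracket in \eqref{near} is at most $2-(1+D)^{-1}$. This proves \eqref{matrix}.

Set $[\varphi]=[\varphi]_0+\frac{1-\vartheta}{2C_2}[\varphi]_1$. For a sufficiently large fixed $t_1$, \eqref{matrix} gives $[P_{t_1}\varphi]\le\frac{1+\vartheta}2[\varphi]$ on $\mathcal C$. For $s\le t_1$ we have $[P_s\varphi]\le C|P_s\varphi|_{\Lip}\le C|\varphi|_{\Lip}$. Iteration yields $[P_t\varphi]\le Ce^{-ct}|\varphi|_{\Lip}$ for all $t\ge0$, which implies \eqref{mix} for $\varphi\in\mathcal C$. Case (a) is complete.

\emph{Step 3: general $\varphi$ in case (b).} Let $w=Y^{y\vee y'}-Y^{y\wedge y'}$. By comparison, $|Y^y-Y^{y'}|\le w$. Also $\|w_0\|=r\le(1\wedge r)\Sigma$, and $V(y\vee y')$ and $V(y\wedge y')$ are at most $2\Sigma$. Step 2, applied to the increasing function $\la\cdot,e_1\ra$, gives
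\[
\EE\la w_t,e_1\ra\le Ce^{-ct}(1\wedge r)\Sigma.
\]
Since $w\ge0$ and $|e_k|\le ke_1$, we have $|\la w,e_k\ra|\le k\la w,e_1\ra$. Choose $N$ with $\lambda_N\ge L_g+1$. Then
\[
\frac12\frac d{dt}\|w\|^2\le-|w|_1^2+L_g\|w\|^2
\le-\|w\|^2+\lambda_N\sum_{k<N}\la w,e_k\ra^2\le-\|w\|^2+C\|w\|\la w,e_1\ra.
\]
Therefore $\|w_t\|\le e^{-t}r+C\int_0^te^{-(t-s)}\la w_s,e_1\ra ds$. Taking expectations and decreasing $c$, we obtain $\EE\|Y^y_t-Y^{y'}_t\|\le Ce^{-ct}(1\wedge r)\Sigma$. This implies \eqref{mix}.
\end{proof}

By \eqref{mix}, \eqref{lyap} and the Markov property,
\[
|P^x_t\varphi(y)-P^x_{t+s}\varphi(y)|\le Ce^{-ct}|\varphi|_{\Lip}V_x(y),\qquad s,t\ge0.
\]
The laws of $Y^{x,y}_t$ thus converge in the complete Wasserstein-$1$ space to a measure $\mu^x$, which does not depend on $y$ by \eqref{mix}, and
\begin{equation}\label{ergodic}
\Big|P^x_t\varphi(y)-\int\varphi\,d\mu^x\Big|\le Ce^{-ct}|\varphi|_{\Lip}V_x(y).
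\end{equation}
The measure $\mu^x$ is invariant because $P^x_t$ preserves Lipschitz functions. It is the only invariant probability measure, by \eqref{ergodic} for bounded $\varphi$ and dominated convergence. Since $V_x(y')\le V_x(y)+\|y-y'\|$, \eqref{mix} also gives
\begin{equation}\label{gradient}
|P^x_t\varphi(y)-P^x_t\varphi(y')|\le Ce^{-ct}|\varphi|_{\Lip}V_x(y)\|y-y'\|.
\end{equation}
Testing against unit vectors extends \eqref{ergodic} and \eqref{gradient} to $H$-valued $\varphi$.

\begin{lemma}\label{lem:perturb}
Let $Y$ solve \eqref{driven}, with $\EE\sup_{r\le t}\|u_r\|^2<\infty$. For $x\in H$ and $0\le s\le t$,
\begin{equation}\label{perturb}
\begin{split}
\big\|\EE[f(x,Y_t)\mid\cG_s]-\bar f(x)\big\|\le{}&Ce^{-c(t-s)/\eps}V_x(Y_s)\\
&+\frac C\eps\int_s^te^{-c(t-r)/\eps}\,\EE\big[V_x(Y_r)\|u_r-x\|\bigm|\cG_s\big]dr.
\end{split}
\end{equation}
The map $\bar f$ is Lipschitz. Moreover, \eqref{perturb} remains true if $x$ is replaced by a square integrable $\cG_s$-measurable variable $\zeta$, and $V_x(\cdot)$ by $1+\|\zeta\|+\|\cdot\|$.
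\end{lemma}

\begin{proof}
Take a partition $s=r_0<\dots<r_n=t$ of mesh at most $\eps$, and put $\varphi_j=P^x_{(t-r_j)/\eps}f(x,\cdot)$. Let $Y'_j$ be the value at time $r_j$ of the solution of \eqref{driven} with $u\equiv x$, started from $Y_{r_{j-1}}$ at time $r_{j-1}$. The Markov property and Gronwall's inequality give
\[
\EE[\varphi_j(Y'_j)\mid\cG_{r_{j-1}}]=\varphi_{j-1}(Y_{r_{j-1}}),\qquad
\|Y_{r_j}-Y'_j\|\le\frac C\eps\int_{r_{j-1}}^{r_j}\|u_r-x\|dr.
\]
Consequently
\[
\EE[f(x,Y_t)\mid\cG_s]-\bar f(x)=\varphi_0(Y_s)-\bar f(x)+\sum_{j=1}^n\EE[\varphi_j(Y_{r_j})-\varphi_j(Y'_j)\mid\cG_s].
\]
Apply \eqref{ergodic} to the first difference and \eqref{gradient} to the sum, and let the mesh tend to $0$. Since $Y$ is continuous and $\EE\sup_{r\le t}\|Y_r\|^2<\infty$, dominated convergence gives \eqref{perturb}.

Now take $\eps=1$, $u\equiv x'$, $y=m_x$ and $s=0$, and let $t\to\infty$. By \eqref{lyap},
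\[
\Big\|\int f(x,z)\,\mu^{x'}(dz)-\bar f(x)\Big\|\le C(1+\|x-x'\|)\|x-x'\|.
\]
Hence $\|\bar f(x)-\bar f(x')\|\le C\|x-x'\|$ when $\|x-x'\|\le1$. Subdividing a segment removes this restriction.

Finally, $\|m_x-m_0\|\le\EE V_x(Y^{0,y}_t)+\EE V_0(Y_t^{0,y})$, where $Y^{0,y}$ solves \eqref{frozen} at the point $0$. Letting $t\to\infty$ in \eqref{lyap} shows that $V_x(z)\le C(1+\|x\|+\|z\|)$. The last assertion follows for simple $\zeta$, and then for all $\zeta$ by approximation in $L^2(\Omega;H)$.
\end{proof}

In particular, \eqref{averaged} is well posed in $C([0,T];H)\cap L^2(0,T;H^1_0)$.

\begin{lemma}\label{lem:exp}
For all $x\in H$ and $q,T>0$, we have $\EE\exp\big(q\int_0^T|\bar X_t|_1^{4/3}dt\big)<\infty$.
\end{lemma}

\begin{proof}
Choose $C_*$ with $2\la\bar f(v),v\ra+\Tr Q_1\le C_*(1+\|v\|^2)$, and put $b=C_*+2\|Q_1\|$. The local martingale $N_t=2\int_0^te^{-bs}\la\bar X_s,dW^{Q_1}_s\ra$ satisfies $\frac12\la N\ra_T\le2\|Q_1\|\int_0^Te^{-bs}\|\bar X_s\|^2ds$. It\^o's formula for $e^{-bt}\|\bar X_t\|^2$ therefore gives
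\[
2e^{-bT}\int_0^T|\bar X_t|_1^2dt\le\|x\|^2+C_*T+N_T-\tfrac12\la N\ra_T.
\]
The exponential of the right side is integrable. Since $4/3<2$, Young's inequality completes the proof.
\end{proof}

\subsection{Estimate of the fluctuation}

Set
\[
h_t=f(X^\eps_t,Y^\eps_t)-\bar f(X^\eps_t),\qquad M_t=\int_0^te^{(t-s)A}h_sds.
\]
By Lemma \ref{lem:moments}, $\sup_{t\le T}\|h_t\|_p\le C$ for every $p$.

\begin{lemma}\label{lem:fluct}
For $x,y\in H$, $T>0$ and $p\ge2$, we have $\big\|\sup_{t\le T}\|M_t\|\big\|_p\le C\sqrt\eps$.
\end{lemma}

\begin{proof}
We may assume that $p>4$. Let $0<s\le t\le T$. The variable $\zeta=\tilde X_s+W_A(t)$ is $\cG_s$-measurable, because $\cG_s$ contains the whole slow noise, and its moments are bounded. Lemma \ref{lem:holder} gives
\[
\|X^\eps_r-\zeta\|_{2p}\le C(t-r)^{1/2}+C\Big(\frac{t-s}s\Big)^{3/4},\qquad s\le r\le t.
\]
Replacing $X^\eps_t$ by $\zeta$ in $h_t$ costs at most $C\|X^\eps_t-\zeta\|$. Lemma \ref{lem:perturb} with $u=X^\eps$, Lemma \ref{lem:moments} and H\"older's inequality now yield
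\begin{equation}\label{conditional}
\big\|\EE[h_t\mid\cG_s]\big\|_p\le C\Big(e^{-c(t-s)/\eps}+\sqrt\eps+\Big(\frac{t-s}s\Big)^{3/4}\Big).
\end{equation}

Put $J=\lceil\eps^{-1/6}\rceil$ and $\tau=4\sqrt\eps$, so that $J\eps\le\tau/2$. If $\tau\ge T$ the lemma is immediate, so assume $\tau<T$. For $t\in(\tau,T]$ and $0\le j\le J$, take jointly measurable versions of
\[
h^j_t=\EE[h_t\mid\cG_{(\lceil t/\eps\rceil-j)\eps}].
\]
Then $h^0=h$. For $j\ge1$, the time $s=(\lceil t/\eps\rceil-j)\eps$ satisfies $s\ge t/2$ and $(j-1)\eps\le t-s\le j\eps$. By \eqref{conditional},
\begin{equation}\label{hj}
\|h^j_t\|_p\le C\big(e^{-cj}+\sqrt\eps+\eps^{5/8}t^{-3/4}\big)\le C\big(e^{-cj}+\eps^{1/4}\big),\qquad 0\le j\le J.
\end{equation}
Write $h=h'+h''$, where $h'_t=1_{\{t>\tau\}}\sum_{j<J}(h^j_t-h^{j+1}_t)$. The first bound in \eqref{hj} gives
\[
\int_0^T\|h''_t\|_pdt=\int_0^\tau\|h_t\|_pdt+\int_\tau^T\|h^J_t\|_pdt\le C\sqrt\eps.
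\]
This controls the contribution of $h''$ to $M$.

Let $I_t=\int_0^th'_rdr$, and fix $s<t$ and $j<J$. The integrals of $h^j-h^{j+1}$ over the sets
\[
[s,t]\cap(\tau,T]\cap((n-1)\eps,n\eps]
\]
are martingale differences in $n$ for the filtration $(\cG_{(n-j)\eps})_n$. The squares of the lengths of these sets sum to at most $\eps(t-s)$. Burkholder's inequality in $H$, Minkowski's inequality and \eqref{hj} give
\[
\|I_t-I_s\|_p\le C\sqrt{\eps(t-s)}\sum_{j<J}\big(e^{-cj}+\eps^{1/4}\big)\le C\sqrt{\eps(t-s)}.
\]
By Kolmogorov's criterion, the norm of $I$ in $C^{1/4}([0,T];H)$ is at most $C\sqrt\eps$ in $L^p(\Omega)$. Finally,
\[
\int_0^te^{(t-r)A}h'_rdr=e^{tA}I_t+\int_0^tAe^{(t-r)A}(I_r-I_t)dr.
\]
By \eqref{semigroup}, the norm of the right side is at most $C\|I\|_{C^{1/4}}$, uniformly in $t\le T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:end}

Under \ref{H1}--\ref{H3}, only \eqref{rate} remains to be proved. The process $U=X^\eps-\bar X-M$ satisfies $U_0=0$ and, in $L^2(0,T;H^{-1})$,
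\[
\dot U=AU+[B(X^\eps)-B(X^\eps-M)]+[B(\bar X+U)-B(\bar X)]+\bar f(X^\eps)-\bar f(\bar X).
\]
Integration by parts, \eqref{agmon} and Young's inequality give
\begin{align*}
\la B(X^\eps)-B(X^\eps-M),U\ra&=-\frac12\int_0^1M(2X^\eps-M)\partial_\xi U\,d\xi\\
&\le\frac12|U|_1^2+C\|M\|^2\big(|X^\eps|_1^2+|M|_1^2\big),\\
\la B(\bar X+U)-B(\bar X),U\ra&=\frac12\int_0^1U^2\partial_\xi\bar X\,d\xi
\le\frac12|\bar X|_1\|U\|^{3/2}|U|_1^{1/2}\\
&\le\frac12|U|_1^2+C|\bar X|_1^{4/3}\|U\|^2.
\end{align*}
Since $\bar f$ is Lipschitz,
\[
\frac d{dt}\|U\|^2\le C\big(1+|\bar X|_1^{4/3}\big)\|U\|^2+C\|M\|^2\big(1+|X^\eps|_1^2+|M|_1^2\big).
\]
The energy inequality for the heat equation gives $\int_0^T|M_t|_1^2dt\le C\int_0^T\|h_t\|^2dt$. By Gronwall's inequality,
\[
\sup_{t\le T}\|U_t\|^2\le C\sup_{t\le T}\|M_t\|^2\int_0^T\big(1+|X^\eps_t|_1^2+\|h_t\|^2\big)dt\ \exp\Big(C\int_0^T|\bar X_t|_1^{4/3}dt\Big).
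\]
H\"older's inequality and Lemmas \ref{lem:moments}, \ref{lem:exp} and \ref{lem:fluct} prove \eqref{rate}.

Suppose finally that \eqref{confine} holds only at $x=0$. Let $\pi_R$ be the projection onto the closed ball of radius $R$ in $H$. Then $g_R(x,y)=g(\pi_Rx,y)$ satisfies \ref{H1}--\ref{H3}, with $m_x=m_0$ and constants $\eta/2$ and $K+L^2R^2/(2\eta)$ in \eqref{confine}. Hence $\mu^x$ exists and is unique for every $x$, and $\bar f$ is Lipschitz on balls. It has linear growth, by \eqref{lyap} at the point $0$. The energy estimate then gives a unique global solution of \eqref{averaged}, and $\sup_{t\le T}\|\bar X_t\|$ has all moments.

By Lemma \ref{lem:moments}, $X^\eps$ and $\bar X$ stay in the open ball of radius $R$ up to time $T$ with probability at least $1-C/R$. On this event they agree with the processes built from $g_R$. Thus
\[
\PP\Big(\sup_{t\le T}\|X^\eps_t-\bar X_t\|>\lambda\sqrt\eps\Big)\le\frac CR+\frac{C_R}{\lambda^2},\qquad \lambda,R>0.
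\]
This is the boundedness in probability. The convergence of all moments follows by uniform integrability. \qed

\section{Proofs of Theorems \ref{thm:sharp} and \ref{thm:order}}\label{sec:sharp}

Let $X$ and $X'$ solve the slow equation with the same initial value and noise, with the term $f$ replaced by processes $F$ and $F'$. Test their difference against $v\in D(A)$. Since $\partial_\xi v$ is bounded,
\begin{equation}\label{test}
\Big|\int_0^T\la F_t-F'_t,v\ra dt\Big|\le C_{v,T}\sup_{t\le T}\|X_t-X'_t\|\Big(1+\sup_{t\le T}\|X_t\|+\sup_{t\le T}\|X'_t\|\Big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}}

By \eqref{test} and Lemma \ref{lem:moments}, it suffices to find $v\in D(A)$ and two solutions $Y^\eps,\tilde Y^\eps$ of the fast equation, with fixed initial values, such that $\int_0^T\la\tilde Y^\eps_t-Y^\eps_t,v\ra dt$ does not tend to $0$ in probability.

\emph{Cases (i) and (ii).} We choose a unit vector $v\in D(A)\cap\ker Q_2$ and a number $\omega\ge0$, and put $n=(\omega-A)v$. In case (i), let $v$ attain the infimum $\Lambda(Q_2)$, which is possible because $D(A)$ embeds compactly in $H$, and let $\omega=\|Av\|$. In case (ii), take $v\in\cP$ and $\omega$ so large that $n\ge v\ge0$. Define
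\[
\Gamma y=-\omega y+\frac{\la n,y\ra}{\la n,v\ra}\,n,\qquad
g(y)=\Gamma\big(y-\delta\chi(\la y,v\ra)v\big),
\]
where $\chi(a)=a-\max(-1,\min(a,1))$ and $\delta\in(0,1)$ is small. The operator $\Gamma$ is self-adjoint and $\Gamma v=-Av$. Below we write $y=av+y^\perp$ with $a=\la y,v\ra$.

Since $0\le\chi'\le1$, the map $g$ is Lipschitz with constant $\|\Gamma\|$. In case (i),
\[
\|n\|^2=2\omega(\omega+|v|_1^2)=2\omega\la n,v\ra,
\]
so $\Gamma/\omega$ is a reflection and $\|\Gamma\|=\Lambda(Q_2)$. In case (ii),
\[
g(y)+\omega y=\omega\delta\chi(a)v+\Big(\frac{\la n,y\ra}{\la n,v\ra}-\delta\chi(a)\Big)n.
\]
This preserves order when $\delta\le1/\la n,v\ra$, because $n\ge v\ge0$.

To check \ref{H2}, observe that for $y\in D(A)$,
\[
\la(A+\Gamma)y,y\ra=-\min_{s\in\RR}\la(\omega-A)(y-sv),y-sv\ra\le-\lambda_1\|y^\perp\|^2.
\]
Using $a\chi(a)\ge\max\{0,(a^2-1)/2\}$ and $|\chi(a)|\le|a|$, we get
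\begin{align*}
\la Ay+g(y),y\ra&\le-\lambda_1\|y^\perp\|^2-\delta a\chi(a)|v|_1^2+\delta\chi(a)\la Av,y^\perp\ra\\
&\le-\frac{\lambda_1}2\|y^\perp\|^2-\frac{\delta\lambda_1}2(a^2-1)+\frac{\delta^2\|Av\|^2}{2\lambda_1}a^2.
\end{align*}
For small $\delta$, this gives \ref{H2} with $m_x=0$.

Since $Q_2v=0$ and $(A+\Gamma)v=0$, the process $a_t=\la Y^\eps_t,v\ra$ solves
\[
\eps\dot a=-\delta|v|_1^2\chi(a).
\]
It is identically $0$ if $y=0$ and identically $1$ if $y=v$. For these two initial values the integral in question equals $T$ for every $\eps$.

\emph{Case (iii).} Fix $\ell\ge1$ with $\ell^2\ge16\Tr Q_2$, and let
\[
g(y)(\xi)=2\lambda_1\max\big(-\ell,\min(y(\xi),\ell)\big).
\]
This map is bounded and Lipschitz, so \ref{H1} and \ref{H2} hold. Let $Y$ and $\tilde Y$ solve \eqref{frozen} from $0$ and from $e_1$.

The closed span of $e_N,e_{2N},\dots$ consists of the functions that are odd about each point $j/N$, $0<j<N$. It is preserved by $e^{tA}$ and by $g$, so it contains $Y_t$. On this space $|y|_1^2\ge4\lambda_1\|y\|^2$, and It\^o's formula gives
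\begin{equation}\label{Yenergy}
\EE\int_0^t|Y_s|_1^2ds\le t\Tr Q_2.
\end{equation}

The difference $w=\tilde Y-Y$ is nonnegative and solves $\dot w=Aw+bw$, where $0\le b(t,\xi)\le2\lambda_1$ and $bw\le4\lambda_1\ell$. Hence $a_t=\la w_t,e_1\ra$ satisfies $a_0=1$ and $-\lambda_1a\le\dot a\le-\lambda_1a+4\lambda_1\ell$. In particular $0<a_t\le4\ell$. For $t\ge1$ we have
\[
w_t\le e^{2\lambda_1}e^Aw_{t-1},\qquad |\la w_{t-1},e_k\ra|\le ka_{t-1}\le ke^{\lambda_1}a_t,
\]
so $\|w_t\|_{L^\infty}\le C_3a_t$ with an absolute constant $C_3$.

If $|Y_t|_1\le\ell/2$ and $C_3a_t\le\ell/2$, both solutions lie in the region where $g$ is linear, and $\dot a=\lambda_1a$. Otherwise we still have $\dot a\ge-\lambda_1a$. For almost every $t\ge1$ it follows that
\[
\frac d{dt}\log a_t\ge\lambda_1-2\lambda_1\Big(\frac{4|Y_t|_1^2}{\ell^2}+\frac{2C_3a_t}\ell\Big).
\]
Integrate over $[1,t]$ and use \eqref{Yenergy}, $a_1\ge e^{-\lambda_1}$ and $a_t\le4\ell$. This gives
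\[
\liminf_{t\to\infty}\frac1t\,\EE\int_0^ta_sds\ge\frac\ell{8C_3}>0.
\]
For $v=e_1$, the integral in question has the law of $\eps\int_0^{T/\eps}a_sds$. It is bounded by $4\ell T$ and its mean stays away from $0$, so it does not tend to $0$ in probability. \qed

\subsection{Proof of Theorem \ref{thm:order}}

Choose $k$ with $\la Q_2e_k,e_k\ra>0$, and set
\[
f(x,y)=\la g(x,y)-\lambda_ky,e_k\ra e_k.
\]
Then $\la f,e_k\ra$ is the drift of $\la Y,e_k\ra$ in \eqref{frozen}. Its mean under $\mu^x$ vanishes by stationarity, so $\bar f=0$. The fast equation gives
\[
\Theta_\eps:=\int_0^T\la f(X^\eps_t,Y^\eps_t),e_k\ra dt=\eps\la Y^\eps_T-y,e_k\ra-\sqrt\eps\,\la W^{Q_2}_T,e_k\ra.
\]
By Lemma \ref{lem:moments}, $\eps^{-p/2}\EE|\Theta_\eps|^p\to\EE|\la W_T^{Q_2},e_k\ra|^p>0$. On the other hand, \eqref{test} and the Cauchy--Schwarz inequality give
\[
\EE|\Theta_\eps|^p\le C\Big(\EE\sup_{t\le T}\|X^\eps_t-\bar X_t\|^{2p}\Big)^{1/2}.
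\]
The theorem follows. \qed

\section{Appendix}

The spectral decomposition of $A$ gives
\begin{equation}\label{semigroup}
|e^{tA}v|_{s'}\le Ct^{-(s'-s)/2}|v|_s\quad(s\le s'),\qquad
\|(e^{tA}-I)v\|\le t^{s/2}|v|_s\quad(0\le s\le2).
\end{equation}
We also use that $e^{tA}$ preserves positivity and that $|e_k|\le ke_1$ on $[0,1]$.

\begin{lemma}
For $v\in H^1_0$ we have $\la B(v),v\ra=0$,
\begin{equation}\label{agmon}
\|v\|_{L^\infty}^2\le\|v\|\,|v|_1\le|v|_1^2,
\end{equation}
and
\begin{equation}\label{bilinear}
|B(v)|_{-13/8}\le C\|v\|^2,\qquad |B(v)|_{-1}\le C|v|_{1/4}^2,\qquad |B(v)|_{-1/4}\le C|v|_{3/4}^2.
\end{equation}
\end{lemma}

\begin{proof}
The identity and \eqref{agmon} follow by integrating $\partial_\xi(v^3)$ and $\partial_\xi(v^2)$ from the endpoints. The first bound in \eqref{bilinear} follows from $|\la B(v),e_k\ra|\le Ck\|v\|^2$, and the second from the embedding $H^{1/4}\subset L^4$. For the third, $H^{3/4}_0$ is an algebra, and $|\partial_\xi u|_{s-1}\le C|u|_s$ holds for $s=0$ and $s=1$, hence for $s=3/4$ by interpolation.
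\end{proof}

\begin{lemma}\label{lem:path}
Under \ref{H1}, the solutions of \eqref{forced} satisfy, pathwise,
\begin{equation}\label{stability}
\|Y^{y,a}_t-Y^{y',a'}_t\|\le e^{L_gt}\|y-y'\|+\int_0^te^{L_g(t-s)}\|a_s-a'_s\|ds,
\end{equation}
and $|Y^y_1-Y^{y'}_1|\le C_1\|y-y'\|e_1$, where $C_1$ depends only on $L_g$. If $g$ is cooperative, $y\le y'$ and $a\le a'$, then
\[
Y^{y',a'}_t-Y^{y,a}_t\ge e^{t(A-\kappa)}(y'-y)\ge0.
\]
\end{lemma}

\begin{proof}
Put $Y=Y^{y,a}$ and $w=Y^{y',a'}-Y$. The noise cancels in the equation for $w$, and Gronwall's inequality gives \eqref{stability}. If $a=a'=0$, then by \eqref{semigroup},
\[
|w_1|_{7/4}\le C\|w_0\|+C\int_0^1(1-s)^{-7/8}\|w_s\|ds\le C\|w_0\|.
\]
The pointwise bound follows from $|w_1|\le\sum_kk|\la w_1,e_k\ra|\,e_1\le C|w_1|_{7/4}\,e_1$. For the last assertion, let $G=g+\kappa I$. Then
\[
w_t=e^{t(A-\kappa)}(y'-y)+\int_0^te^{(t-s)(A-\kappa)}\big[G(Y_s+w_s)-G(Y_s)+a'_s-a_s\big]ds.
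\]
The Picard iterates for this equation, started at $0$, are nonnegative and converge to $w$. Hence $w\ge0$, and the integral is nonnegative as well.
\end{proof}

\end{document}
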